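\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lmm}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rk}[thm]{Remark}

\begin{document}

\title[Heights on degenerate abelian varieties]{Lower bounds for heights on degenerate abelian varieties without equidistribution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be an abelian variety over a number field $K$, each of whose geometric simple factors degenerates at some place above a given finite place $v$. Plessis and Sahoo proved that every non-torsion point $P\in A(\bar K)$ has N\'eron-Tate height at least $C/\mathrm{lcm}_{w\vert v}\{e_w(K(P)\vert K)\}^2$, with $C>0$ independent of $P$. They used tropical equidistribution on the subvarieties of $A$. We give a short algebraic proof of the same theorem, by comparing two components of a N\'eron model and applying the product formula to one determinant. The proof uses no equidistribution theorem, analytic space or canonical metric.
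\end{abstract}

\maketitle

\section{Introduction}

In this article, $K$ is a number field with algebraic closure $\bar K$, and $A$ is an abelian variety over $K$. A symmetric ample line bundle $\cL$ on $A$ determines a N\'eron-Tate height $\hat h_\cL$ on $A(\bar K)$, whose zeros are the torsion points. For an algebraic extension $L/K$, one says that $A(L)$ has the \textit{Bogomolov property} if $\hat h_\cL$ is bounded away from zero on its non-torsion points. The property is called \textit{strong} if, moreover, $A(L)$ has finite torsion.

\subsection{Lower bounds in terms of ramification}
The Bogomolov property is known for the compositum of $K$ with the field of totally real numbers, by Zhang \cite{Z98}, and for the maximal abelian extension of $K$, by Baker and Silverman \cite{BS04}. Now fix a finite place $v$ of $K$, and let $K^{nr,v}$ be the largest extension of $K$ unramified at $v$. Gubler obtained the strong Bogomolov property for $A(K^{nr,v})$ when $A$ is totally degenerate at $v$ \cite[Corollary 6.7]{G07}. For elliptic curves with split multiplicative reduction at $v$, Pottmeyer gave an effective lower bound for $\hat h_\cL(P)$ in terms of the ramification indices $e_w(K(P)\vert K)$ of the places $w\vert v$ of $K(P)$ \cite[Theorem 4.1]{P15}.

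Plessis and Sahoo weakened the hypotheses of these lower bounds and sharpened the dependence on ramification. Put
\[ l_v(P)=\mathrm{lcm}_{w\vert v}\{e_w(K(P)\vert K)\},\]
and call an abelian variety over $\bar K$ \textit{degenerate} at a finite place of $\bar K$ when it fails to have good reduction there.

\begin{thm}[Plessis-Sahoo, \cite{PS25}, Theorem 1.2]\label{thm main}
Suppose that each non-zero simple abelian subvariety $B$ of $A_{\bar K}$ is degenerate at some place $v_B$ of $\bar K$ above $v$. Then there is $C=C(A,K,\cL,v)>0$ such that every non-torsion point $P\in A(\bar K)$ satisfies
\[ \hat h_\cL(P)\geq C\cdot l_v(P)^{-2}. \]
\end{thm}

\begin{rk}
The condition that $v_B$ lies above $v$ is omitted in the statement of \cite[Theorem 1.2]{PS25}, but appears in \cite[Theorem 3.1]{PS25}, from which it is deduced. It is necessary. Indeed, suppose that $A$ has good reduction at $v$, that $P\in A(K)$ is non-torsion and that $\ell$ is a prime not below $v$. The solutions of $[\ell^n]P_n=P$ then have $l_v(P_n)=1$, and their heights tend to $0$.
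\end{rk}

Our purpose is to give a simpler proof of Theorem \ref{thm main}. It also shows that the Bogomolov property of $A(K^{nr,v})$ is strong (Remark \ref{rk torsion}). The second part of \cite{PS25}, on rational maps of $\bbP^1$, is independent of this theorem and is not discussed here.

\subsection{Methods of proof}
The proof in \cite{PS25} applies tropical equidistribution to an arbitrary subvariety of a simple factor of $A$. It thus depends on Yuan's equidistribution theorem \cite{Y08} and on Gubler's description of the canonical measures of subvarieties \cite{G10}. It also needs a lemma of Yamaki to see that the tropicalization of the subvariety is not a point.

There are other ways to exploit bad reduction, going back to Hindry and Silverman \cite{HS88} for elliptic curves. The closest to ours is that of Looper \cite{L24}, continued by Looper and Yap \cite{LY26}. They apply the product formula to a determinant built from special bases of sections, and obtain the saving at the degenerate place from the equidistribution of Fekete points in non-archimedean pluripotential theory. Gao and Gu \cite{GG26} instead perturb the canonical metrics and use the arithmetic Hilbert-Samuel theorem. These works aim at Lehmer-type or uniform bounds, which we do not address.

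Here the saving comes from weak approximation for two valuations of the function field $K(A)$, see Lemma \ref{lmm local}. As a consequence, small points cannot be Zariski dense on two different components of the N\'eron model. But a torsion translation moves them from one component to another. This comparison is the step which, to our knowledge, is new. Apart from basic algebraic geometry, the proof quotes only classical facts on heights and on the reduction of abelian varieties, listed in Section \ref{section 2}.

The other devices are borrowed. Making a determinant divisible by a large power of a prime is the principle of Heath-Brown's $p$-adic determinant method \cite{HB02}. The embedding $P\mapsto(P,[N]P)$, which lets us work with Weil heights, is the ``stretched embedding'' of transcendence theory \cite{La83, DH00}. The stabilization of Zariski closures of sets of small points is a known argument; see for instance \cite[Lemma 2.2]{FP26}. Finally, multiplying $P$ by $l_v(P)$ is the first step of \cite{PS25}.

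\section{Heights and N\'eron models}\label{section 2}

\subsection{Heights}
We normalize the absolute values $\vert\cdot\vert_w$ of a number field $F$ as in \cite{BG06}. Thus the product formula holds without weights, and a point of $\bbP^n(F)$ with coordinate vector $z$ has absolute Weil height $h(z)=\sum_w\log\vert z\vert_w$, where $\vert z\vert_w$ is the maximum norm. This height is additive under the Segre embedding. We use three facts from \cite[Chapter 9]{BG06}.

\begin{enumerate}
\item[(H1)] The height $\hat h_\cL$ is a non-negative Galois invariant quadratic form on $A(\bar K)$. In particular, it is invariant under translation by torsion points.
\item[(H2)] If $\varphi:A\to\bbP^n$ is a morphism with $\varphi^*\cO(1)\simeq\cL$, then $h\circ\varphi-\hat h_\cL$ is bounded.
\item[(H3)] If $\psi:A\to B$ is a homomorphism of abelian varieties and $\cL'$ is symmetric and ample on $B$, then $\hat h_{\cL'}\circ\psi\leq c\,\hat h_\cL$ for some $c>0$. (Take $c$ such that $\cL^{\otimes c}\otimes\psi^*\cL'^{-1}$ is ample.)
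\end{enumerate}

We say that $\Gamma\subset A(\bar K)$ has \textit{dense small points} if $\{P\in\Gamma,\ \hat h_\cL(P)\leq\varepsilon\}$ is Zariski dense in $A_{\bar K}$ for all $\varepsilon>0$. By (H3), this does not depend on $\cL$.

\subsection{N\'eron models}
For a finite place $w$ of a number field $F$, let $O_w\subset F$ be the valuation ring and $\kappa_w$ its residue field. Let $\cN$ be the N\'eron model of $A$ over $O_v$. It is a smooth separated group scheme, hence regular, and it is quasi-projective \cite[Theorem 6.4/1]{BLR90}. We have $\cN(O_v)=A(K)$, and $K$-homomorphisms of abelian varieties extend to their N\'eron models.

The special fibre of $\cN$ is smooth, so its irreducible components are reduced and disjoint. We call them the \textit{components} of $\cN$. For a component $G$, let $\cN_G$ be the open subscheme $A\cup G$ of $\cN$. Let $\Gamma_G$ be the set of $P\in A(\bar K)$ such that
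\[ P\in\cN_G(O_w)\quad\text{for all places $w\vert v$ of $F$},\]
where $F$ is a number field containing $K(P)$. The choice of $F$ is immaterial.

Write $G_0$ for the component of the origin, and put $\cN^0=\cN_{G_0}$ and $\Gamma_v(A)=\Gamma_{G_0}$. Then $\Gamma_v(A)$ is a Galois stable subgroup of $A(\bar K)$, and every $K$-homomorphism $A\to B$ maps $\Gamma_v(A)$ into $\Gamma_v(B)$.

Good reduction is inherited by abelian subvarieties and preserved by finite extensions \cite[\S 1]{ST68}. The next lemma is an argument from the same source.

\begin{lmm}\label{lmm torsion}
Suppose that $A$ has bad reduction at $v$ and that $A[\ell]\subset A(K)$ for a prime $\ell$ not below $v$. Then some $T\in A[\ell]$ does not reduce into $G_0$.
\end{lmm}

\begin{proof}
Put $g=\dim A$. By Chevalley's theorem, $G_0$ is an extension of an abelian variety of dimension $\alpha$ by the product of a unipotent group and a torus of dimension $\tau\leq g-\alpha$. Bad reduction gives $\alpha<g$ \cite[Theorem 7.4/5]{BLR90}. Hence $G_0$ has $\ell^{2\alpha+\tau}<\ell^{2g}$ geometric points killed by $\ell$. But reduction is injective on $A[\ell]$, because $\cN[\ell]$ is \'etale and separated over $O_v$.
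\end{proof}

Finally, we recall Grothendieck's results on semistable reduction. Every abelian variety over $K$ becomes semistable over a finite extension \cite[Theorem 7.4/1]{BLR90}. Suppose that $A$ is semistable at $v$. Let $F/K$ be finite, let $w\vert v$ be a place of $F$, and put $e=e_w(F\vert K)$. The following hold.

\begin{enumerate}
\item[(S1)] The variety $A_F$ is semistable at $w$, and its N\'eron model over $O_w$ has identity component $\cN^0\otimes O_w$ \cite[Corollary 7.4/4]{BLR90}.
\item[(S2)] The group of geometric components of this model is isomorphic to $Y'/e\mu(Y)$. Here $\mu:Y\to Y'$ is the injection between lattices of equal rank given by the monodromy pairing of $A$ at $v$, and does not depend on $F$ or $w$ \cite[Expos\'e IX, \S 10 and Th\'eor\`eme 11.5]{SGA7}; see also \cite[\S III.8]{FC90}.
\end{enumerate}

Put $c_v=[Y':\mu(Y)]$. Since $c_ve$ kills $Y'/e\mu(Y)$, we obtain
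\begin{equation}\label{eq component}
[c_v\, e_w(F\vert K)]\,A(F)\subset\cN^0(O_w).
\end{equation}

\section{N\'eron model version of Theorem \ref{thm main}}

We will derive Theorem \ref{thm main} from the following statement, in which ramification no longer appears.

\begin{thm}\label{thm Neron}
Let $S$ be a set of finite places of $K$, and suppose that $A[\ell]\subset A(K)$ for a prime $\ell$ lying below no place of $S$. Suppose that every non-zero abelian subvariety of $A$ defined over $K$ has bad reduction at some place of $S$. Then, for some $\varepsilon>0$, the set
\[ \Gamma(\varepsilon)=\Big\{P\in\bigcap_{v\in S}\Gamma_v(A),\ \hat h_\cL(P)\leq\varepsilon\Big\} \]
is a finite group.
\end{thm}

The first subsection carries out this reduction. The second contains the determinant argument. The third deduces that the small points of $\Gamma_v(A)$ are not dense, and the fourth turns non-density into finiteness.

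\subsection{Proof of Theorem \ref{thm main} from Theorem \ref{thm Neron}}
Fix a prime $\ell$ not below $v$. Choose a finite Galois extension $K'/K$ over which $A$ is semistable and $A[\ell]$ is rational. Let $S$ be the set of places of $K'$ above $v$.

A non-zero abelian subvariety $B'$ of $A_{K'}$ contains, over $\bar K$, a non-zero simple abelian subvariety $B$. As $B$ is degenerate at $v_B$, the variety $B'$ has bad reduction at the place of $S$ below $v_B$. So Theorem \ref{thm Neron} applies to $A_{K'}$ and $S$, and provides a finite group $\Gamma(\varepsilon)$.

Let $P\in A(\bar K)$, put $F=K'(P)$, and let $w\vert v$ be a place of $F$. The index $e_w(F\vert K')$ divides
\[ e_w(F\vert K)=e_w(F\vert K(P))\,e_w(K(P)\vert K).\]
This product divides $[K':K]\,l_v(P)$, since $F/K(P)$ is Galois of degree dividing $[K':K]$. Put $c=[K':K]\prod_{v'\in S}c_{v'}$. Applying \eqref{eq component} over $K'$ gives
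\begin{equation}\label{eq multiple}
[c\,l_v(P)]P\in\bigcap_{v'\in S}\Gamma_{v'}(A_{K'}).
\end{equation}
If $P$ is non-torsion, this multiple cannot lie in the finite group $\Gamma(\varepsilon)$. Therefore $c^2\,l_v(P)^2\,\hat h_\cL(P)>\varepsilon$, and we may take $C=\varepsilon/c^2$. \qed

\begin{rk}\label{rk torsion}
By \eqref{eq multiple}, the torsion of $A(K^{nr,v})$ lies in the finite set $[c]^{-1}\Gamma(\varepsilon)$.
\end{rk}

\subsection{Comparing two components}
In this subsection, $G_1$ is a component of $\cN$ different from $G_0$. We put $g=\dim A$ and fix a uniformizer $\pi$ of $O_v$. The first step is to find many sections which are highly divisible by $\pi$ along one of the two components.

\begin{lmm}\label{lmm local}
There is an integer $a\geq1$ with the following property. Let $k\geq 1$, and let $\cM$ be a line bundle on $\cN$ with $\cM\vert_A\simeq\cL^{\otimes ak}$. Then there are $i\in\{0,1\}$ and a $K$-subspace $W\subset H^0(A,\cM\vert_A)$ of dimension $\binom{k+g}{g}$ such that $\pi^{-k}f$ is regular on $\cN_{G_i}$ for all $f\in W\cap H^0(\cN,\cM)$.
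\end{lmm}

\begin{proof}
Let $\nu_i$ denote the order of vanishing along $G_i$, both for rational functions and for rational sections of $\cM$. As a valuation of $K(A)$, it satisfies $\nu_i(\pi)=1$, and its residue field $\kappa_v(G_i)$ has transcendence degree $g$ over $\kappa_v$. Since $\cN$ is separated, a valuation has at most one centre on $\cN$, so $\nu_0$ and $\nu_1$ are inequivalent. By weak approximation, there are $u,t_1,\dots,t_g\in K(A)$ such that
\[ \nu_0(u)=1,\qquad \nu_1(u)=-1,\]
and such that, for both $i=0$ and $i=1$, the $t_j$ are $\nu_i$-units whose residues are algebraically independent over $\kappa_v$. For every non-zero polynomial $q$ over $K$ in $g$ variables, we then have
\begin{equation}\label{eq Gauss}
\nu_0(q(t_1,\dots,t_g))=\nu_1(q(t_1,\dots,t_g))<\infty,
\end{equation}
because both sides equal the least valuation of a coefficient of $q$.

As $\cL$ is ample, each rational function is a quotient of two sections of a power of $\cL$. Taking a common denominator, we find $a\geq 1$ and a non-zero $s\in H^0(A,\cL^{\otimes a})$ such that $su$ and all $st_j$ and $sut_j$ are regular on $A$. None of these choices depends on $k$ or $\cM$.

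Now identify $\cM\vert_A$ with $\cL^{\otimes ak}$. Both
\[ V=\{s^k q(t_1,\dots,t_g),\ \deg q\leq k\}\qquad\text{and}\qquad u^kV \]
are subspaces of $H^0(A,\cM\vert_A)$ of dimension $\binom{k+g}{g}$. By \eqref{eq Gauss}, the difference $\nu_0-\nu_1$ has a constant value $b$ on $V\setminus\{0\}$. Its value on $u^kV\setminus\{0\}$ is $b+2k$. One of these two integers has absolute value at least $k$; let $W$ be the corresponding space. Then, for a suitable $i$, we have $\nu_i\geq\nu_{1-i}+k$ on $W$.

If $f\in W$ is regular on $\cN$, then $\nu_{1-i}(f)\geq0$, and so $\nu_i(f)\geq k$. Thus $\pi^{-k}f$ has no pole along any prime divisor of the normal scheme $\cN_{G_i}$, and is regular there.
\end{proof}

In the next proposition, it is essential that $\delta$ does not depend on $\iota$ or $d$.

\begin{prop}\label{prop det}
There is $\delta>0$ with the following property. Let $d\geq 1$, and let $\iota:\cN\to\bbP^n$ be an $O_v$-morphism which restricts to a closed immersion $A\to\bbP^n_K$ with $\iota^*\cO(1)\vert_A\simeq\cL^{\otimes d}$. Then the two sets
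\[ \Sigma_i=\{P\in\Gamma_{G_i},\ h(\iota(P))\leq\delta d\},\qquad i\in\{0,1\},\]
are not both Zariski dense in $A_{\bar K}$.
\end{prop}

\begin{proof}
With $a$ as in Lemma \ref{lmm local}, put
\[ \lambda=\frac{\log\#\kappa_v}{[K:\Q]},\qquad \delta=\frac{\lambda}{2a^{g+1}\deg_\cL A}.\]
Suppose that both sets are dense. Let $m$ be a large multiple of $a$, and put $k=md/a$ and $\cM=\iota^*\cO(m)$. The lemma provides $i$ and $W$. By Riemann-Roch,
\begin{equation}\label{eq dim}
D:=\dim H^0(A,\cM\vert_A)=\frac{(ak)^g\deg_\cL A}{g!},\qquad\text{while}\qquad R:=\dim W\geq\frac{k^g}{g!}.
\end{equation}

Since $m$ is large, Serre's vanishing theorem shows that the monomials of degree $m$ in the coordinates of $\bbP^n$ span $H^0(A,\cM\vert_A)$. Choose a basis $f_1,\dots,f_D$ among them. No non-trivial $\bar K$-linear combination of the $f_j$ vanishes on the dense set $\Sigma_i$. Hence there are $P_1,\dots,P_D\in\Sigma_i$ such that
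\[ \Delta=\det\big(f_j(z_r)\big)_{1\leq j,r\leq D}\neq0,\]
where $z_r$ is a coordinate vector of $\iota(P_r)$. Let $F\supset K$ be a number field containing all these coordinates. For a place $w$ of $F$, put $H_w=\prod_r\vert z_r\vert_w^m$. Expanding the determinant gives
\begin{equation}\label{eq trivial}
\vert\Delta\vert_w\leq H_w\quad\text{if $w$ is finite},\qquad \vert\Delta\vert_w\leq\vert D!\vert_w\,H_w\quad\text{if $w$ is infinite}.
\end{equation}

We claim that, for $w\vert v$,
\begin{equation}\label{eq saving}
\vert\Delta\vert_w\leq\vert\pi\vert_w^{kR}\,H_w.
\end{equation}
Let $\Lambda\subset H^0(\cN,\cM)$ be the $O_v$-span of the $f_j$. The module $\Lambda/(\Lambda\cap W)$ is torsion-free, hence free. So $\Lambda$ has a basis $f'_1,\dots,f'_D$ whose first $R$ members lie in $W$. Using this basis only multiplies $\Delta$ by a unit of $O_v$. Each $f'_j$ is a form of degree $m$ over $O_v$, so $\vert f'_j(z_r)\vert_w\leq\vert z_r\vert_w^m$.

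Now let $j\leq R$, and let $X$ be a coordinate of $\bbP^n$ with $\vert X(z_r)\vert_w=\vert z_r\vert_w$. Then $P_r$ is an $O_w$-point of the open subscheme of $\cN_{G_i}$ where $X$ does not vanish. By Lemma \ref{lmm local}, the function $f'_j/(\pi^kX^m)$ is regular on this subscheme, so its value at $P_r$ lies in $O_w$. In other words, $\vert f'_j(z_r)\vert_w\leq\vert\pi\vert_w^k\vert z_r\vert_w^m$. We gain a factor $\vert\pi\vert_w^k$ in each of $R$ rows, which proves \eqref{eq saving}.

We have $\sum_{w\vert v}\log\vert\pi\vert_w=-\lambda$. The product formula for $\Delta$, together with \eqref{eq trivial} and \eqref{eq saving}, therefore yields
\[ \lambda kR\leq\log D!+m\sum_{r=1}^D h(\iota(P_r))\leq D\log D+ak\delta D.\]
Divide by $kD$. Since $\lambda R/D\geq2a\delta$ by \eqref{eq dim}, we get $a\delta\leq(\log D)/k$. This is false for large $m$, because $D$ is a polynomial in $k$.
\end{proof}

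\subsection{Proof of Theorem \ref{thm Neron}: Non-density}

\begin{prop}\label{prop nondense}
Suppose that $A$ has bad reduction at $v$ and that $A[\ell]\subset A(K)$ for a prime $\ell$ not below $v$. Then $\Gamma_v(A)$ does not have dense small points.
\end{prop}

\begin{proof}
By Lemma \ref{lmm torsion}, some torsion point $T\in A(K)$ reduces into a component $G_1\neq G_0$. Translation by $T$ is an automorphism of the $O_v$-scheme $\cN$ taking $G_0$ to $G_1$. Hence $\Gamma_{G_1}=\Gamma_{G_0}+T$. Suppose that $\Gamma_{G_0}=\Gamma_v(A)$ has dense small points. By (H1), so does $\Gamma_{G_1}$.

We are free to choose $\cL$. Take an immersion $\varphi_0$ of $\cN$ into a projective space over $O_v$, and let $\varphi$ be $(\varphi_0,\varphi_0\circ[-1])$ followed by the Segre embedding. Then $\varphi$ embeds $A$, and $\cL=\varphi^*\cO(1)\vert_A$ is symmetric and ample. By (H2), we have $h\circ\varphi\leq\hat h_\cL+c$ for some $c>0$.

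Let $\delta$ be given by Proposition \ref{prop det}, and choose an integer $N\geq 1$ such that $d=N^2+1\geq4c/\delta$. Let $\iota:\cN\to\bbP^n$ be $(\varphi,\varphi\circ[N])$ followed by the Segre embedding. It embeds $A$, and $\iota^*\cO(1)\vert_A\simeq\cL\otimes[N]^*\cL\simeq\cL^{\otimes d}$. If $\hat h_\cL(P)\leq\delta/2$, then
\[ h(\iota(P))=h(\varphi(P))+h(\varphi([N]P))\leq d\,\hat h_\cL(P)+2c\leq\delta d.\]
So $\Sigma_0$ and $\Sigma_1$ are both dense, which contradicts Proposition \ref{prop det}.
\end{proof}

\subsection{Proof of Theorem \ref{thm Neron}: Finiteness}
The Zariski closure of $\Gamma(\eta)$ in $A_{\bar K}$ can only shrink as $\eta$ decreases. Since $A_{\bar K}$ is Noetherian, there are $\varepsilon>0$ and a closed set $Z$ such that this closure equals $Z$ for all $0<\eta\leq\varepsilon$. The parallelogram law gives
\[ \Gamma(\varepsilon/4)-\Gamma(\varepsilon/4)\subset\Gamma(\varepsilon),\]
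and taking closures gives $Z-Z\subset Z$. As $0\in Z$, it follows that $Z$ is an algebraic subgroup. It is Galois stable, so its identity component $B$ is an abelian subvariety defined over $K$.

Suppose that $B\neq0$, and choose $v\in S$ at which $B$ has bad reduction. By Poincar\'e's reducibility theorem \cite[Theorem 8.9.3]{BG06}, there is a $K$-homomorphism $\psi:A\to B$ with $\psi(B)=B$. Then $\psi(Z)=B$, so $\psi(\Gamma(\eta))$ is Zariski dense in $B_{\bar K}$ for every $\eta>0$. This set is contained in $\Gamma_v(B)$, and its points have height $O(\eta)$ by (H3). Thus $\Gamma_v(B)$ has dense small points. Since $B[\ell]\subset B(K)$, this contradicts Proposition \ref{prop nondense} applied to $B$.

Hence $B=0$. The group $Z$ is therefore finite, and equal to its dense subset $\Gamma(\varepsilon)$. \qed

\end{document}
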